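# Disentangling interactions from changing environments at arbitrary switching rates

Claude

*Autonomous unpublished manuscript*

## Abstract

When linearly interacting particles share a fluctuating noise amplitude, their mutual information is believed to be the sum of an internal and an environmental term. This splitting has been derived for infinitely slow and infinitely fast environments, and reported numerically in between. We treat finite switching rates analytically, for any number of particles and for correlated noises. We prove that the splitting holds in every environment if and only if the drift and noise matrices satisfy $AQ+QA^T=2Q$. For the remaining interference term we obtain a scaling law that is uniform in the switching rate $w$. If $L$ is the logarithm of the ratio between the largest and smallest diffusivity, the maximal interference is zero, bounded, of order $\log L$, or of order $L$, according to the spectrum of $A$. The error of the slow-jumps theory is at most of order $w(1+L)^2$, and this is sharp. Finally, the environmental information is not limited by the entropy of the environmental state. Its true ceiling grows as $\log L$.

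## 1. Introduction

Two variables of a physical or biological system may be dependent because they act on each other, or because they are exposed to the same unobserved surroundings. Neural populations with a common input and colloids in a common bath are familiar cases. Separating the two effects is a prerequisite for reading interactions off data.

Nicoletti and Busiello [1], and Nicoletti's thesis [2], studied this question for Ornstein–Uhlenbeck particles whose diffusion coefficient jumps between $D_-$ and $D_+$. Their central result is that the mutual information splits as

$$I=I_{\rm int}+I_{\rm env},\tag{1}$$

where the first term is due to the interactions alone and the second to the environment alone. They derive Eq. (1) for infinitely fast jumps, and for infinitely slow jumps when $D_-/D_+$ tends to 0 or 1. They extend it to all contrasts and rates on numerical evidence. The thesis also concludes that $I_{\rm env}$ is bounded by the entropy $H_{\rm jumps}$ of the environmental state.

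An additional term, the information interference $\Xi$, is known to appear with nonlinear forces [3] and with an additive active bath [4]. Recently, Marchetti, Busiello and Nicoletti [5] extended Eq. (1) to correlated noises under a switching temperature, again under timescale separation. To our knowledge, Eq. (1) has been neither proved nor disproved at a finite switching rate.

In this work we determine when Eq. (1) holds and by how much it fails. Section 3 gives a necessary and sufficient condition for it. Section 4 shows that in fast environments $\Xi$ is of the same order as $I_{\rm env}$ and can have either sign. Section 5 gives the size of $\Xi$ at all rates. Section 6 finds the sharp range of validity of the slow-jumps theory, and Section 7 finds the bound that replaces $H_{\rm jumps}$. Three technical estimates are proved in the Appendices. No result relies on numerical computation.

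## 2. General formalism

We measure time in units of the single-particle relaxation time and consider $N\ge2$ particles obeying

$$\dot{\mathbf x}=-A\mathbf x+\sqrt{2D(t)}\,Q^{1/2}\boldsymbol\xi(t),\tag{2}$$

with independent standard white noises $\xi_\mu$. The matrix $Q$ is positive definite, $A_{\mu\mu}=1$, and the eigenvalues of $A$ have real parts $0<\lambda_1\le\dots\le\lambda_N$. The two-particle model of [1, 2] has $Q=\mathbb 1$, $A_{12}=-g_1$ and $A_{21}=-g_2$.

An *environment* is any stationary process $D(t)$, independent of $\boldsymbol\xi$, with values in $[D_-,D_+]$ and $D_->0$. We call $L=\log(D_+/D_-)$ its contrast. A *two-state environment* jumps to $D_\pm$ at rate $w_\pm$. In this case we write $w=w_++w_-$, $\pi_\pm=w_\pm/w$ and $H_{\rm jumps}=-\sum_i\pi_i\log\pi_i$. Unless stated otherwise, constants in $O(\cdot)$ depend only on $A$, $Q$ and $\pi_\pm$.

As in the theory of dynamically emergent correlations [6], we condition on the history $E=\{D(-s)\}_{s\ge0}$. Given $E$, the stationary state is a centered Gaussian with covariance

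$$C=2\int_0^\infty D(-s)\,e^{-As}Qe^{-A^Ts}\,ds.\tag{3}$$

If $\Sigma$ solves $A\Sigma+\Sigma A^T=2Q$, then $D_-\Sigma\le C\le D_+\Sigma$ and $\langle C\rangle=\langle D\rangle\Sigma$.

Let $h$ and $H$ denote differential and discrete entropy. We study $I=\sum_\mu h(x_\mu)-h(\mathbf x)$, which is the mutual information for $N=2$ and the multivariate information of [2] in general. For a Gaussian of covariance $C$ it equals

$$G(C)=\frac12\log\frac{\prod_\mu C_{\mu\mu}}{\det C}.$$

The internal information is $I_{\rm int}=G(\Sigma)$. The environmental information $I_{\rm env}$ is the value of $I$ for the *free system*, $A=Q=\mathbb 1$, in the same environment. The interference is $\Xi=I-I_{\rm int}-I_{\rm env}$.

We will use two exact decompositions,

$$I=\langle G(C)\rangle+\sum_\mu I(x_\mu;E)-I(\mathbf x;E),\tag{4}$$

$$I=I_{\rm int}+J(\mathbf x)-\sum_\mu J(x_\mu).\tag{5}$$

Here $J$ is the entropy deficit with respect to the Gaussian of equal covariance. Eq. (4) follows from $h(\cdot)=h(\cdot|E)+I(\cdot\,;E)$. Eq. (5) is Cardoso's identity [7] combined with $\langle C\rangle\propto\Sigma$.

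Finally, a mode that relaxes at rate $\lambda$ experiences the filtered diffusivity

$$V_\lambda=2\lambda\int_0^\infty D(-s)\,e^{-2\lambda s}\,ds\in[D_-,D_+].$$

The free system has $C=V_1\mathbb 1$.

## 3. Exact disentangling at arbitrary switching rates

In this Section we prove that $\Xi=0$ for every two-state environment if and only if

$$\boxed{AQ+QA^T=2Q,}\tag{6}$$

and that in this case $\Xi=0$ for every environment.

### 3.1 Scale mixtures

Suppose that $C=V\Sigma$ for a random scalar $V$, and let $\mathbf x^0$ have conditional covariance $V\mathbb 1$. Then

$$h(\mathbf x)=h(\mathbf x^0)+\tfrac12\log\det\Sigma,\qquad h(x_\mu)=h(x^0_\mu)+\tfrac12\log\Sigma_{\mu\mu}.$$

Thus $I$ exceeds the information of $\mathbf x^0$ by exactly $G(\Sigma)$. This is a known property of elliptical distributions [8]. With $V=D(0)$, it shows that Eq. (1) is exact for the slow-jumps mixture at every contrast.

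If Eq. (6) holds, then $e^{-As}Qe^{-A^Ts}=e^{-2s}Q$ and $\Sigma=Q$. Hence $C=V_1\Sigma$, and $\Xi=0$ in every environment.

### 3.2 Weakly non-Gaussian states

For the converse, fix a reference diffusivity $D_0$ and set $\mathbf y=(D_0\Sigma)^{-1/2}\mathbf x$. Its conditional covariance is $\mathbb 1+M$, where

$$M=\int_0^\infty K(s)\Big(\frac{D(-s)}{D_0}-1\Big)ds,\qquad K(s)=2\Sigma^{-1/2}e^{-As}Qe^{-A^Ts}\Sigma^{-1/2}.$$

Note that $\int_0^\infty K\,ds=\mathbb 1$. Each $x_\mu$ is proportional to $u_\mu\cdot\mathbf y$, where the unit vectors $u_\mu=\Sigma^{1/2}e_\mu/\sqrt{\Sigma_{\mu\mu}}$ are linearly independent.

Let $\|\cdot\|$ be the Euclidean norm of a tensor, and let Sym denote symmetrization over all indices. Define

$$M_n={\rm Sym}\langle M^{\otimes n}\rangle,\qquad m=\sum_{n\ge1}2^n\|M_n\|,\qquad c_n=4^{-n}\binom{2n}{n}.$$

Appendix A shows that, if $\|M\|\le1/4$ always, then $J(\mathbf y)=\frac12\sum_{n\ge2}c_n\|M_n\|^2+O(m^3)$, with a constant that depends only on $N$. Applying this to $\mathbf y$ and to each $u_\mu\cdot\mathbf y$ in Eq. (5) gives

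$$I-I_{\rm int}=\frac12\sum_{n\ge2}c_n\Phi(M_n)+O(m^3),\qquad \Phi(U)=\|U\|^2-\sum_\mu\big(U\cdot u_\mu^{\otimes2n}\big)^2.\tag{7}$$

The same formula gives $I_{\rm env}$, with $K^0(s)=2e^{-2s}\mathbb 1$ and $u_\mu=e_\mu$. A superscript 0 will mark quantities of the free system.

### 3.3 Rare bursts

Assume that $\Xi=0$ for all two-state environments. Take $D_0=D_-$ and $D_+=(1+\delta)D_-$, with $\delta\le1/(4\sqrt N)$. Then $0\le M\le\delta\mathbb 1$, so $\|M\|\le1/4$. Moreover, $\langle\|M\|\rangle\le\langle{\rm tr}M\rangle=\delta N\pi_+$. It follows that $\|M_n\|\le4^{1-n}\delta N\pi_+$ and $m=O(\pi_+)$.

Let $w_+\to0$ at fixed $w_-$. The probability of being in the state $+$ at all times $-s_1,\dots,-s_n$, divided by $\pi_+$, is at most one and tends to $e^{-w_-(\max s_i-\min s_i)}$. By dominated convergence,

$$\lim_{w_+\to0}\frac{\Xi}{\pi_+^2}=\frac12\sum_{n\ge2}c_n\delta^{2n}\big[\Phi(\bar M_n)-\Phi^0(\bar M^0_n)\big],$$

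where

$$\bar M_n={\rm Sym}\int K(s_1)\otimes\dots\otimes K(s_n)\,e^{-w_-(\max s_i-\min s_i)}\,d^ns.$$

This power series vanishes for all small $\delta$, so each coefficient vanishes, for every $w_-$. Now let $w_-\to\infty$. Ordering the times and integrating over the $n-1$ gaps, we find

$$\frac{w_-^{\,n-1}}{n!}\bar M_n\to U_n:={\rm Sym}\int_0^\infty K(s)^{\otimes n}ds.$$

Our assumption therefore implies

$$\Phi(U_n)=\Phi^0(U_n^0)\qquad\text{for all }n\ge2.\tag{8}$$

We now compare the growth of the two sides with $n$. For the free system,

$$\Phi^0(U_n^0)\le\|U_n^0\|^2=\Big(\frac{2^{n-1}}n\Big)^2\,\frac{N(N+2)\cdots(N+2n-2)}{1\cdot3\cdots(2n-1)}.$$

The last fraction grows polynomially in $n$, so the $2n$-th root of this bound tends to 2.

For the interacting system, put $\hat A=\Sigma^{-1/2}A\Sigma^{1/2}$. The Lyapunov equation becomes $\hat A+\hat A^T=K(0)$. Hence ${\rm tr}K(0)=2N$, and $e^{-\hat As}$ is a contraction. Since $K(s)=e^{-\hat As}K(0)e^{-\hat A^Ts}$, we have $K(s)\le k_*\mathbb 1$, where $k_*$ is the largest eigenvalue of $K(0)$.

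Suppose that Eq. (6) fails. Then $\Sigma\ne Q$, so $K(0)\ne2\mathbb 1$, and the trace forces $k_*>2$. Define

$$t_\mu=U_n\cdot u_\mu^{\otimes2n}\le k_*^n,\qquad \rho=\max_{\mu\ne\nu}|u_\mu\cdot u_\nu|<1,\qquad \tilde U_n=U_n-\sum_\mu t_\mu u_\mu^{\otimes2n}.$$

Expanding the square gives

$$\Phi(U_n)=\|\tilde U_n\|^2-\sum_{\mu\ne\nu}t_\mu t_\nu(u_\mu\cdot u_\nu)^{2n}\ge\|\tilde U_n\|^2-N^2(k_*\rho)^{2n}.$$

Contracting $\tilde U_n$ with $u^{\otimes 2n}$, for any unit vector $u$, gives

$$\|\tilde U_n\|\ge\int_0^\infty\big(u^TK(s)u\big)^nds-N\Big[k_*\max_\mu(u\cdot u_\mu)^2\Big]^n.$$

We can choose $u$ so that

$$k:=u^TK(0)u>\max\Big\{2,\;k_*\rho,\;k_*\max_\mu(u\cdot u_\mu)^2\Big\}.$$

Indeed, a top eigenvector of $K(0)$ works unless it is parallel to some $u_\mu$. If it is, tilt it by a small angle $\vartheta$. Then $k>k_*\cos^2\vartheta=k_*(u\cdot u_\mu)^2$, because $K(0)$ is positive definite, and the other inequalities survive by continuity.

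By continuity of $K$, the lower limit of the $n$-th root of the integral is at least $k$. Hence $\liminf_n\Phi(U_n)^{1/2n}\ge k>2$, which contradicts Eq. (8). This proves the criterion.

For independent noises, Eq. (6) says that the couplings are antisymmetric, which for two particles means $g_1=-g_2$. In that case $\Sigma=\mathbb 1$ and $I_{\rm int}=0$. With independent noises, then, Eq. (1) holds in all environments only when there is no internal information to separate.

## 4. Information interference in fast environments

Consider a two-state environment with $w\to\infty$ at fixed $\pi_\pm$ and $L>0$. In this Section the constants may also depend on $L$. We take $D_0=\langle D\rangle$ and put $v={\rm Var}(D)/\langle D\rangle^2$. Then $M_1=0$ and

$$M_2=v\,{\rm Sym}\iint K(s)\otimes K(s')\,e^{-w|s-s'|}\,ds\,ds'=\frac{2v}{w}U_2+O(w^{-2}).$$

Appendix A shows that Eq. (7) applies, and that everything except its $n=2$ term is $O(w^{-3})$. Since $c_2=3/8$ and $\Phi^0(U_2^0)=N(N-1)/3$, we obtain

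$$I_{\rm env}=\frac{N(N-1)v^2}{4w^2}+O(w^{-3}),\qquad \lim_{w\to\infty}\frac{\Xi}{I_{\rm env}}=\frac{3\,\Phi(U_2)}{N(N-1)}-1.\tag{9}$$

The limiting ratio depends on $A$ and $Q$ only.

Let us evaluate it for $Q=\mathbb 1$ and symmetric $A$. In the eigenbasis of $A$ we have $K={\rm diag}(2\lambda_ae^{-2\lambda_as})$. Let $q_{\mu a}$ be the squared $\mu$-th component of the $a$-th unit eigenvector, and set

$$\Gamma_{ab}=\frac{2\lambda_a\lambda_b}{\lambda_a+\lambda_b},\qquad p_{\mu a}=\frac{q_{\mu a}}{\lambda_a\Sigma_{\mu\mu}}.$$

Then

$$\Phi(U_2)=\frac13\Big(\sum_{a,b}\Gamma_{ab}^2+2\sum_a\lambda_a^2\Big)-\sum_\mu\Big(\sum_{a,b}p_{\mu a}p_{\mu b}\Gamma_{ab}\Big)^2.\tag{10}$$

For two particles with $g_1=g_2=g$, the first term equals $2(1+g^2)+\frac23(1-g^2)^2$. The inner sum in the second term equals $(1-g^2)(1-g^2/2)$ for both particles. Therefore

$$\lim_{w\to\infty}\frac{\Xi}{I_{\rm env}}=10g^2-\frac{35}4g^4+\frac92g^6-\frac34g^8,\tag{11}$$

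which is positive for $0<|g|<1$. For a reciprocal pair, Eq. (1) thus fails at every contrast once $w$ is large enough. At $g=1/2$, the term it omits is about twice the environmental term it keeps.

For general $N$ and weak symmetric couplings, write $\lambda_a=1+\epsilon_a$ and $\sigma^2={\rm tr}(A-\mathbb 1)^2$. To second order,

$$\Gamma_{ab}=1+\tfrac12(\epsilon_a+\epsilon_b)-\tfrac14(\epsilon_a-\epsilon_b)^2,$$

and the unit diagonal gives $\sum_aq_{\mu a}\epsilon_a=0$. The first term of Eq. (10) becomes $N(N+2)/3+(4-N)\sigma^2/6$. The inner sums become $1-\frac32\sum_aq_{\mu a}\epsilon_a^2$, and their squares add up to $N-3\sigma^2$. Hence

$$\lim_{w\to\infty}\frac{\Xi}{I_{\rm env}}=\frac{22-N}{2N(N-1)}\,\sigma^2+O(\sigma^3).\tag{12}$$

Weak reciprocal couplings interfere constructively for $N\le21$ and destructively for $N\ge23$.

## 5. Information interference at large contrast

When the noise drops from $D_+$ to $D_-$, the fast modes die out first. For a time of order $L$ the state is squeezed onto the slow modes, which ties the particles closely together. We now quantify this effect at all rates.

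### 5.1 Modes and filtered diffusivities

Write $A$ in real Jordan form as $A=P(\Lambda+\Omega)P^{-1}$. Here $\Lambda={\rm diag}(\lambda_a)$, and $\Omega$ commutes with $\Lambda$ and has purely imaginary spectrum. The slowest rate visible to particle $\mu$ is

$$\alpha_\mu=\min\{\lambda_a:P_{\mu a}\neq0\},$$

which is the exponential decay rate of the $\mu$-th row of $e^{-As}$. Appendix C shows that, for every history,

$$R^{-1}P\,{\rm diag}(V_{\lambda_a})P^T\le C\le R\,P\,{\rm diag}(V_{\lambda_a})P^T,\tag{13}$$

with $R=O((1+L)^{2N})$, and with $R=O(1)$ if $A$ is diagonalizable over $\mathbb C$. Since $V_\lambda/\lambda$ decreases with $\lambda$, the sum $\sum_aP_{\mu a}^2V_{\lambda_a}$ is within constant factors of $V_{\alpha_\mu}$. Therefore

$$G(C)=\frac12\sum_\mu\log V_{\alpha_\mu}-\frac12\sum_a\log V_{\lambda_a}+O(\log(2+L)).\tag{14}$$

For the other terms of Eq. (4) we use two bounds from Appendix B. Let $j$ be a label, determined by $E$, that takes finitely many values. Suppose that $e^{-Z}B_j\le C\le e^ZB_j$, with non-random matrices $B_j>0$ and a random $Z=Z(E)\ge0$. Then

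$$I(x_\mu;E)\le I(\mathbf x;E)\le H(j)+O(1+\langle Z\rangle).\tag{15}$$

If in addition $j$ is an integer and $|\log(B_j)_{\mu\mu}-\log(B_{j'})_{\mu\mu}|\ge|j-j'|-O(1)$ for all $j,j'$, then

$$I(x_\mu;E)\ge H(j)-O(1+\langle Z\rangle).\tag{16}$$

Take as label the $N$ integers $\lfloor\log(V_{\lambda_a}/D_-)\rfloor$. It has at most $(1+L)^N$ values, and Eq. (13) allows $Z=1+\log R$. Thus, for any distribution of the history,

$$I(x_\mu;E)\le I(\mathbf x;E)=O(\log(2+L)).\tag{17}$$

The same bound holds for the free system. By Eqs. (4) and (14), in every environment,

$$\Xi=\frac12\sum_\mu\langle\log V_{\alpha_\mu}\rangle-\frac12\sum_a\langle\log V_{\lambda_a}\rangle+O(\log(2+L)).\tag{18}$$

### 5.2 A scaling law for two-state environments

Let $T$ be the time since the environment was last in the state $+$. Let $S$ be the duration of that stay, traced backward. With probability $\pi_+$ we have $T=0$, and otherwise $T$ is exponential with rate $w_+$. The duration $S$ is exponential with rate $w_-$. From the definition of $V_\lambda$,

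$$\max\{e^{-L},\,e^{-2\lambda T}(1-e^{-2\lambda S})\}\le V_\lambda/D_+\le e^{-L}+e^{-2\lambda T}.$$

Consequently,

$$\log(V_\lambda/D_+)=-\min(L,2\lambda T)+r_\lambda,\qquad\log(1-e^{-2\lambda S})\le r_\lambda\le\log2.\tag{19}$$

For $w\le1$ we have $\langle r_\lambda^2\rangle=O(1)$. Moreover,

$$\tfrac12\langle\min(L,2\lambda T)\rangle=\pi_-L\int_0^{1/2}e^{-w_+Lt/\lambda}dt.$$

For $w\ge1$ this average is $O(1)$, and so is $\langle\log(D_+/V_\lambda)\rangle$, as shown in Appendix C. Inserting these estimates in Eq. (18), we find, uniformly in $w>0$,

$$\boxed{\Xi=\pi_-L\,F(w_+L)+O(\log(2+L)),\qquad F(\theta)=\int_0^{1/2}\Big[\sum_ae^{-\theta t/\lambda_a}-\sum_\mu e^{-\theta t/\alpha_\mu}\Big]dt.}\tag{20}$$

For two particles with $g_1g_2=g^2$ and $0<g<1$, both $\alpha_\mu$ equal $1-g$, and

$$F(\theta)=\frac{(1+g)\big(1-e^{-\theta/[2(1+g)]}\big)-(1-g)\big(1-e^{-\theta/[2(1-g)]}\big)}{\theta}.$$

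### 5.3 Four classes of linear systems

Let $\Xi_*=\sup_w|\Xi|$ at fixed $\pi_\pm$. Its behavior as $L\to\infty$ is the following.

| Linear system | Two particles | $\Xi_*$ |
|---|---|---|
| Eq. (6) holds | $g_1=-g_2$ (for $Q=\mathbb 1$) | $0$ |
| Eq. (6) fails, all $\lambda_a=1$, $A$ diagonalizable | $g_1g_2<0$, $g_1\ne-g_2$ (for $Q=\mathbb 1$) | $O(1)$ |
| All $\lambda_a=1$, $A$ not diagonalizable | exactly one $g_\mu$ vanishes | of exact order $\log L$ |
| The $\lambda_a$ are not all equal | $g_1g_2>0$ | $\pi_-L\max F+O(\log L)$, with $\max F>0$ |

The classes are exhaustive, because $\sum_a\lambda_a=N$. The first row was proved in Section 3.1.

In the second row, Eq. (13) shows that $C$ is within constant factors of $V_1\mathbb 1$, so $G(C)=O(1)$. Take $j=\lfloor\log(V_1/D_-)\rfloor$ and $B_j=D_-e^j\mathbb 1$. By Eqs. (15) and (16), each of $I(x_\mu;E)$ and $I(\mathbf x;E)$ equals $H(j)+O(1)$, for both the interacting and the free system. The terms $H(j)$ cancel in $\Xi$, which is therefore bounded.

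In the third row $F\equiv0$, so Eq. (20) gives $\Xi_*=O(\log L)$. For the lower bound we take

$$w=L^{-1/2},\qquad j=\lfloor\min(T,L/4)\rfloor,\qquad B_j=D_+e^{-Aj}\Sigma e^{-A^Tj}.$$

If $T\le L/4$ and $L$ is large, then $D_-\Sigma\le B_j$. Eq. (3) then gives $c\min(1,S)B_j\le C\le c^{-1}B_j$ for some constant $c>0$. The event $T>L/4$ has probability at most $e^{-\pi_+\sqrt L/4}$, and on it we may take $Z=O(L)$. Hence $\langle Z\rangle=O(1)$.

Let $d_\mu$ be the largest power of the nilpotent part of $A$ whose $\mu$-th row is nonzero. At least one $d_\mu$ is positive. The entry $(B_j)_{\mu\mu}$ is within constant factors of $D_+e^{-2j}(1+j)^{2d_\mu}$, while $\det B_j=D_+^Ne^{-2Nj}\det\Sigma$. Eqs. (15) and (16) apply with the same label to the interacting and free systems, so $H(j)$ cancels again. We are left with

$$\Xi=\Big(\sum_\mu d_\mu\Big)\langle\log(1+j)\rangle+O(1)=\frac{\pi_-}2\Big(\sum_\mu d_\mu\Big)\log L+O(1).$$

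For the last row, we must show that $F(\theta)>0$ for $\theta>0$. Since $\det P\ne0$, there is a permutation $\mu\mapsto a(\mu)$ with $P_{\mu a(\mu)}\ne0$. Thus $\alpha_\mu\le\lambda_{a(\mu)}$, and $F>0$ unless all these inequalities are equalities.

Suppose that they are, and let $\ell$ be the number of indices $a$ with $\lambda_a=\lambda_N$. Then exactly $\ell$ rows of $P$ are supported on those indices. The corresponding vectors $e_\mu$ span a subspace that is invariant under $A^T$, on which $A^T$ has trace $\ell\lambda_N$. This trace is also a sum of $\ell$ diagonal entries of $A$, so it equals $\ell$. Hence $\lambda_N=1$ and all $\lambda_a=1$, a contradiction.

Since $F$ vanishes as $\theta\to0$ and as $\theta\to\infty$, it has a positive maximum. In this class the interference is unbounded, and it is largest at rates of order $1/L$. It therefore diverges along environments that become infinitely slow.

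## 6. The range of validity of the slow-jumps limit

The last observation shows that $w\ll1$ is not enough to justify Eq. (1). We now prove that, for two-state environments and all $w$ and $L$,

$$\boxed{|\Xi|=O\big(w(1+L)^2\big).}\tag{21}$$

We also prove that, if $L\to\infty$ with $wL^2\to\kappa<\infty$,

$$\Xi\to\frac{\kappa\,\pi_+\pi_-}8\Big(\sum_\mu\frac1{\alpha_\mu}-\sum_a\frac1{\lambda_a}\Big).\tag{22}$$

By Section 5.3, the bracket is positive whenever the $\lambda_a$ are not all equal. In that case Eq. (21) is sharp.

### 6.1 An upper bound

Let $p$ be the density of $\mathbf y=(D_+\Sigma)^{-1/2}\mathbf x$. Its conditional covariance $\hat C$ lies between $e^{-L}\mathbb 1$ and $\mathbb 1$. The slow-jumps mixture $p_{\rm slow}$ is obtained by replacing $\hat C$ with $\hat D\mathbb 1$, where $\hat D=D(0)/D_+$. The entropies of $p$ and $p_{\rm slow}$ differ by at most $NL/2$, which suffices for $w\ge1$.

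For $w\le1$, the environment stays in the state $+$ over any fixed window with probability bounded away from zero. The same is then true of the event $\hat C\ge\mathbb 1/2$. Both densities therefore lie between $ce^{-|\mathbf y|^2}$ and $e^{NL/2}$, for some constant $c>0$. The mean value theorem for $p\log p$ gives

$$|h(p)-h(p_{\rm slow})|\le O(1)\int|p-p_{\rm slow}|\,(1+L+|\mathbf y|^2)\,d\mathbf y\le O(1+L)\,\big\langle\min(1,\|\hat C/\hat D-\mathbb 1\|)\big\rangle.$$

In the last step we compared the two Gaussians history by history. After rescaling by $\sqrt{\hat D}\le1$, we used their smooth dependence on the covariance near the identity, and their bounded second moments elsewhere.

If the last jump occurred a time $t$ ago, then $\|\hat C/\hat D-\mathbb 1\|=O(e^{L-\lambda_1t})$. The density of $t$ is at most $w$, so the average above is $O(w(1+L))$. The same argument applies to each marginal and to the free system. Since $p_{\rm slow}$ has no interference, Eq. (21) follows.

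### 6.2 The crossover

Set $Y=\pm$ if the environment stayed in the state $\pm$ throughout the last $L/\lambda_1$ time units, and $Y=0$ otherwise. In the limit of Eq. (22), $\mathbb P(Y=0)\le wL/\lambda_1=O(1/L)$. On the events $Y=\pm$ we have $C=D_\pm(\Sigma+o(1))$, uniformly over histories.

We now write $I(\mathbf x;E)=I(\mathbf x;Y)+I(\mathbf x;E|Y)$. The events $Y=\pm$ contribute $o(1)$ to the second term. The event $Y=0$ contributes $O(L^{-1}\log L)$, by Eq. (17).

Comparing any $x_\mu^2$ with $\sqrt{D_+D_-}$ identifies $Y$ with vanishing error probability. By Fano's inequality, the first term tends to $H_{\rm jumps}$. The same holds for each $I(x_\mu;E)$ and for the free system. Eq. (4) then gives

$$\Xi=\langle G(C)\,\mathbf 1_{Y=0}\rangle+o(1).$$

Insert Eqs. (14) and (19). The remainder of Eq. (14) contributes $O(L^{-1}\log L)$, and the terms $r_\lambda$ contribute $O(L^{-1/2})$ by the Cauchy–Schwarz inequality. What is left is

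$$\frac12\sum_a\min(L,2\lambda_aT)-\frac12\sum_\mu\min(L,2\alpha_\mu T).$$

This expression vanishes when $Y=\pm$, so we may drop the indicator. Hence $\Xi=\pi_-LF(w_+L)+o(1)$, and expanding $F$ at zero gives Eq. (22).

## 7. Information from shared environments beyond the jump entropy

We finally consider the free system. There $G(C)=0$, and Eq. (4) gives

$$I_{\rm env}=N\,I(x_1;E)-I(\mathbf x;E)\le(N-1)\,I(x_1;E).$$

In the slow-jumps mixture, $x_1$ depends only on $D(0)$, so $I_{\rm env}\le(N-1)H_{\rm jumps}$. At a finite rate, however, the amplitude of each particle also records the time since the last jump.

The label $\lfloor\log(V_1/D_-)\rfloor$ takes at most $1+L$ values and fixes the variance within a factor $e$. Given the label, the remaining information in $x_1$ is at most $1/2$. Therefore, in every environment,

$$I_{\rm env}\le(N-1)\big[\log(1+L)+\tfrac12\big].\tag{23}$$

Now take a two-state environment with $L\ge1$ and $w\le1$. By Eq. (19), we may apply Eqs. (15) and (16) with

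$$j=\lfloor\min(L,2T)\rfloor,\qquad B_j=D_+e^{-j}\mathbb 1,\qquad Z=1+|r_1|.$$

This gives $I_{\rm env}=(N-1)H(j)+O(1)$.

To evaluate $H(j)$, condition on whether $T=0$, $0<2T<L$, or $2T\ge L$. This changes the entropy by at most $\log3$. Only in the middle case is $j$ random, and this case has probability $\pi_-(1-e^{-w_+L/2})$. There, with $\ell=\min(L,1/w_+)$, the label has mean $O(\ell)$ and all its probabilities are $O(1/\ell)$. Its conditional entropy is thus $\log\ell+O(1)$.

For $w\ge1$, Eq. (15) with a constant label and $Z=\log(D_+/V_1)$ gives $I_{\rm env}=O(1)$. With $\log_+=\max(\log,0)$, we conclude that, uniformly in $w$,

$$\boxed{I_{\rm env}=(N-1)\,\pi_-\big(1-e^{-w_+L/2}\big)\log_+\min(L,1/w_+)+O(1).}\tag{24}$$

Choosing $w_+=(\log L)/L$ shows that

$$\sup_wI_{\rm env}=(1+o(1))\,(N-1)\,\pi_-\log\log\frac{D_+}{D_-}.\tag{25}$$

A binary environment, whose state carries at most one bit, can thus induce arbitrarily large information between two non-interacting particles. At large contrast, $I_{\rm env}$ is not monotonic in $w$, since it exceeds both its slow and fast limits. Because $\pi_-$ can be arbitrarily close to one, the prefactor in Eq. (23) is optimal.

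## 8. Conclusions and perspectives

The disentangling of [1, 2, 5] is exact for the slow-jumps mixture, but it is not a general property of linear interactions. It extends to all environments exactly under Eq. (6). Otherwise, its error is described by Eq. (9) for fast jumps, by Eq. (20) at large contrast, and by Eq. (21) for slow jumps.

For inference, this means that subtracting $I_{\rm env}$ from a measured information can overestimate $I_{\rm int}$ by an arbitrarily large amount. The covariance does not have this problem, since $G(\langle\mathbf x\mathbf x^T\rangle)=I_{\rm int}$ in every environment.

Some questions remain open. When Eq. (6) fails, we have shown that $\Xi\ne0$ for some two-state environment, but we have not found its sign at every rate and contrast. We have also not determined the leading constant of $\Xi_*$ in the non-diagonalizable class. Nonlinear forces and environments that act on the drift lie outside our analysis.

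## Appendix A. Entropy of weakly non-Gaussian mixtures

Let $\varphi$ be the standard Gaussian density, and write the density of $\mathbf y$ as $(1+f)\varphi$. The Gaussian of covariance $\mathbb 1+M$ is $\exp(\frac12\nabla^TM\nabla)\varphi$. In terms of the Hermite tensors ${\rm He}_{2n}$,

$$f=\sum_{n\ge1}\frac{M_n\cdot{\rm He}_{2n}}{2^nn!}.$$

The terms are orthogonal in $L^2(\varphi)$, with squared norms $c_n\|M_n\|^2$. By Gaussian hypercontractivity [9], a polynomial of degree $2n$ has $L^3(\varphi)$ norm at most $2^n$ times its $L^2(\varphi)$ norm. Since $c_n\le1$, we get $\|f\|_{L^3}\le m$, which is finite when $\|M\|\le1/4$.

For $f\ge-1$ we have $|(1+f)\log(1+f)-f-f^2/2|\le|f|^3/2$. The Kullback–Leibler divergence of $\mathbf y$ from $\varphi$ is therefore

$$\tfrac12\sum_{n\ge1}c_n\|M_n\|^2+O(m^3).$$

To obtain $J$, we subtract the divergence from $\varphi$ of the Gaussian of covariance $\mathbb 1+M_1$. This equals $\frac14\|M_1\|^2+O(\|M_1\|^3)$ and cancels the $n=1$ term. The $n=2$ term is the usual fourth-cumulant approximation [10].

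In Section 4, the process $\eta(s)=D(-s)/\langle D\rangle-1$ obeys $d\eta=-w\eta\,ds+d\zeta$. Here $\zeta$ is a martingale with bounded jumps, which occur at rate at most $w$. Integrating by parts,

$$M=\frac1w\Big[\int_0^\infty K\,d\zeta+K(0)\eta(0)+\int_0^\infty K'\eta\,ds\Big].$$

The Burkholder–Davis–Gundy inequality bounds the $k$-th moment of the first integral by the $(k/2)$-th moment of its quadratic variation. Since $K$ decays exponentially, the latter is $O(w^{k/2})$. Hence $\langle\|M\|^k\rangle=O(w^{-k/2})$ for each $k\ge2$.

The event $\|M\|>1/4$ thus has a probability $\varepsilon$ smaller than any power of $1/w$. Setting $M=0$ on it changes $M_1$ and $M_2$ by $O(\varepsilon)$. Conditioning on the event shows that each entropy changes by $O(\varepsilon\log(1/\varepsilon))$. After this replacement, Eq. (7) applies and

$$\sum_{n\ge3}2^n\|M_n\|\le16\langle\|M\|^3\rangle=O(w^{-3/2}).$$

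It follows that $m=O(1/w)$, and that the terms with $n\ge3$ sum to $O(w^{-3})$.

## Appendix B. Information carried by a coarse label

An integer variable whose modulus has mean $a$ has entropy at most $\log(1+a)+O(1)$, by comparison with a two-sided geometric law.

To prove Eq. (15), write

$$I(\mathbf x;E)\le H(j)+H(\lceil Z\rceil)+I(\mathbf x;E\,|\,j,\lceil Z\rceil).$$

Given $j$ and $\lceil Z\rceil$, the entropy of $\mathbf x$ is at most that of the Gaussian of covariance $e^{\lceil Z\rceil}B_j$. Given $E$, it is at least that of the Gaussian of covariance $e^{-\lceil Z\rceil}B_j$. The last term is therefore at most $N\langle\lceil Z\rceil\rangle$.

To prove Eq. (16), note that $\log x_\mu^2$ differs from $\log(B_j)_{\mu\mu}$ by at most $Z+|\log z^2|$, where $z$ is a standard Gaussian. Let $\hat\jmath$ be the label for which $\log(B_{\hat\jmath})_{\mu\mu}$ is closest to $\log x_\mu^2$. By the separation assumption, $|\hat\jmath-j|\le2Z+2|\log z^2|+O(1)$. Hence

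$$H(j|x_\mu)\le H(\hat\jmath-j)=O(1+\langle Z\rangle).$$

The claim follows from $I(x_\mu;E)\ge H(j)-H(j|x_\mu)$.

## Appendix C. Estimates on the filtered diffusivities

With $Q'=P^{-1}QP^{-T}$, we have

$$P^{-1}e^{-As}Qe^{-A^Ts}P^{-T}=e^{-\Lambda s}\big[e^{-\Omega s}Q'e^{-\Omega^Ts}\big]e^{-\Lambda s}.$$

Since $\|e^{\pm\Omega s}\|=O((1+s)^N)$, the bracket lies between $c(1+s)^{-2N}\mathbb 1$ and $c^{-1}(1+s)^{2N}\mathbb 1$ for some $c>0$. If $A$ is diagonalizable, the polynomial factors can be dropped, and Eq. (13) follows at once from Eq. (3).

In general, put $s_0=(1+L)/\lambda_1$. For $\lambda\ge\lambda_1$,

$$D_+e^{-2\lambda s_0}\le e^{-2}D_-\le e^{-2}V_\lambda.$$

Times beyond $s_0$ thus contribute at most a fraction $e^{-2}$ of $V_\lambda$. With the weight $(1+s)^{2N}$, they contribute $O((1+s_0)^{2N})V_\lambda$. Splitting the integral in Eq. (3) at $s_0$ gives both inequalities of Eq. (13).

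Finally, in a two-state environment $V_\lambda=D_-+(D_+-D_-)\beta\ge D_+\beta$. Here $\beta$ relaxes at rate $2\lambda$ toward the indicator of the state $+$. Its stationary law is the Beta distribution with parameters $a=w_+/2\lambda$ and $b=w_-/2\lambda$ [11]. The digamma function satisfies $\log a-1/a\le\psi(a)\le\log a$, so

$$0\le\langle\log(D_+/V_\lambda)\rangle\le\psi(a+b)-\psi(a)\le\log\frac1{\pi_+}+\frac{2\lambda}{w_+}.$$

This is $O(1)$ for $w\ge1$, as used in Sections 5 and 7.

## References

[1] G. Nicoletti and D. M. Busiello, *Mutual information disentangles interactions from changing environments*, Phys. Rev. Lett. 127, 228301 (2021).

[2] G. Nicoletti, *Information and Criticality in Complex Stochastic Systems*, Ph.D. thesis, University of Padova, arXiv:2302.14583.

[3] G. Nicoletti and D. M. Busiello, *Mutual information in changing environments: Nonlinear interactions, out-of-equilibrium systems, and continuously varying diffusivities*, Phys. Rev. E 106, 014153 (2022).

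[4] G. Nicoletti and D. M. Busiello, *Information interference driven by environmental activity*, arXiv:2410.06057.

[5] A. Marchetti, D. M. Busiello and G. Nicoletti, *Emergence of information interference in stochastic systems with non-diagonal noise and switching environments*, arXiv:2605.13556.

[6] M. Biroli, M. Kulkarni, S. N. Majumdar and G. Schehr, *Dynamically emergent correlations between particles in a switching harmonic trap*, arXiv:2312.02570; S. N. Majumdar and G. Schehr, *Dynamically emergent correlations*, arXiv:2603.03162.

[7] J.-F. Cardoso, *Dependence, correlation and Gaussianity in independent component analysis*, J. Mach. Learn. Res. 4, 1177 (2003).

[8] R. S. Calsaverini and R. Vicente, *An information theoretic approach to statistical dependence: copula information*, arXiv:0911.4207.

[9] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.

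[10] P. Comon, *Independent component analysis, a new concept?*, Signal Processing 36, 287 (1994).

[11] W. Horsthemke and R. Lefever, *Noise-Induced Transitions* (Springer, 1984), Chapter 9.
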